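# Coexistence of frozen and mobile particles in an interacting one-dimensional system with a single-particle mobility edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that frozen and mobile degrees of freedom coexist for a superpolynomial time in an infinite Fermi-Hubbard chain whose noninteracting limit has a mobility edge. The model is the quasiperiodic mosaic lattice at large detuning $\Delta$. Particles on its unmodulated sites spread on a time scale of order $\Delta$. Almost all modulated sites keep their occupation, in every initial state, up to the time $\exp(c\ln^2\Delta/\ln\ln\Delta)$. The same lifetime bound holds for the imbalance of the generalized Aubry-André model at every interaction strength. It is stable under all bounded finite-range perturbations, and within this class it is optimal up to the factor $\ln\ln\Delta$ in the exponent.

***Introduction.—*** An isolated interacting system in a strong random or quasiperiodic potential can remember its initial state, a phenomenon known as many-body localization (MBL) [1,2]. The situation is less clear when some single-particle states are extended, because interactions may turn them into a bath. Kohlert *et al.* [3] studied this problem with fermions in a generalized Aubry-André (GAA) lattice. Over 100 tunneling times they saw signatures of MBL where all single-particle states are localized, and no faster relaxation where extended states are present. They left open whether a many-body intermediate phase exists and how it could be detected.

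Numerical studies have reported such a phase [4]. Its stability has been disputed [5], and it has been reinterpreted as a prethermal effect of regularly spaced deep wells [6]. A recent solvable model has a many-body mobility edge, but not one that derives from a single-particle edge [7].

Rigorous results concern mainly spin systems. MBL has been proved in random chains under a level-statistics assumption or with heavy-tailed weak links [8], and on rare nonresonant stretches [9]. Superpolynomial lifetimes are known for random fields [10] and for nonresonant fields, including incommensurate ones [11]. For the cosine potential, Sun [12] obtained a barrier that suppresses information transfer by $\exp[-c(\ln\Delta)^{a}]$ for every $a<3/2$. The results [9–12] rest on nonresonance of the local levels. Spin and extended bands instead produce massively degenerate levels, which are expected to act as a narrow bath [13]. Two questions thus remain: (i) How long does memory provably survive next to such a bath? (ii) Does the extended component stay mobile during that time?

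In this work we answer both questions at large detuning. (i) The memory time is at least $\exp[(\ln\Delta)^{2-o(1)}]$, and the exponent 2 is the best possible for general local couplings. (ii) In the Hubbard model on the mosaic lattice [14], the extended component relaxes after a time of order $\Delta$. Between the two scales lies a many-body intermediate regime. The usual imbalance misses it, while sublattice-resolved correlations detect it.

***Model.—*** We consider spin-1/2 fermions on the infinite chain and set $\hbar$ and the nearest-neighbor tunneling to one. The Hamiltonian is

$$
H=K+\sum_jW_j,\qquad K=\Delta\sum_{j\in\mathcal M}v_jn_j+U\sum_jn_{j\uparrow}n_{j\downarrow}. \tag{1}
$$

Here $v_j=\mu+\cos\theta_j$ and $\theta_j=2\pi\alpha j+\phi$. The set $\mathcal M$ of modulated sites is $\mathbb Z$ or $2\mathbb Z$. Each $W_j$ is Hermitian, conserves particle number, acts on $[j,j+r]$ with $r\ge1$, and obeys $\|W_j\|\le g$. It is otherwise arbitrary. We write $m_j$ for the projector onto $n_j=1$, which is what a parity-resolving microscope records.

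The GAA model of Ref. [3] has $\mathcal M=\mathbb Z$, $\mu=0$ and $r=2$. Its tunneling terms and its second harmonic are contained in $W_j$.

The *mosaic Hubbard chain* has

$$
\mathcal M=2\mathbb Z,\qquad W_j=-\sum_\sigma\big(c^\dagger_{j+1,\sigma}c_{j\sigma}+\mathrm{h.c.}\big). \tag{2}
$$

For one particle of energy $E$, eliminating the odd sites gives an Aubry-André equation with potential amplitude $\Delta E$. Mobility edges therefore lie at $E=\pm2/\Delta$, and extended states persist at arbitrarily large detuning [14]. The standard mosaic lattice has $\mu=0$.

***Lifetime of the imbalance.—*** Our first result holds for all Hamiltonians (1). Proofs are given in the Supplemental Material.

**Theorem 1.** *Let $\alpha$ lie outside a fixed set $\mathcal E$ of Hausdorff dimension zero. There are $c,\Delta_0>0$, depending only on $\alpha,r,g$, with the following property. For $\Delta\ge\Delta_0$ and any $U,\mu$, there is a finite union of arcs $\mathcal R$, covering a fraction at most $\Delta^{-1/4}$ of the circle, such that*

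$$
\|O_j(t)-O_j\|\le\Delta^{-1/4}\quad\text{for}\quad |t|\le T_*=\exp\!\Big(\frac{c\ln^2\Delta}{\ln\ln\Delta}\Big) \tag{3}
$$

*whenever $j\in\mathcal M$ and $\theta_j\notin\mathcal R$. Here $O_j$ is $n_j$ or $m_j$. If one assumes instead that $e^{2\pi i\alpha}$ is transcendental, the statement holds with $T_*=\Delta^p$ for any $p$, with $\Delta_0$ depending also on $p$.*

By the Gelfond-Schneider theorem, the last case includes every algebraic irrational $\alpha$, such as the golden mean.

Consider the charge density wave with one atom on every even site and arbitrary spins. Its imbalance is $\mathcal I=2\bar n_{\rm e}-1$, where $\bar n_{\rm e}$ is the mean occupation of the even sites. By equidistribution, a fraction at most $\Delta^{-1/4}$ of these sites has $\theta_j\in\mathcal R$. Hence, for every $\phi$ and $U$,

$$
\mathcal I(t)\ge1-4\Delta^{-1/4},\qquad |t|\le T_*, \tag{4}
$$

in both the GAA and the mosaic chain. The proof needs energy mismatches only for processes that change $n_j$. Spins and particles on unmodulated sites may evolve in any way.

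The time scale cannot be improved much in this generality.

**Theorem 2.** *For any $\alpha,\phi,\mu,U$, either choice of $\mathcal M$, and all large $\Delta$, there are terms $W_j$ with $r=10$, $g=3$ and an initial Fock state with the following property. At least a tenth of the modulated sites change their mean occupation by at least $0.99$, each at some time $t\le\exp(5\ln^2\Delta)$.*

The construction uses the spins as a Feynman clock [15], which drives a resonant rearrangement of order $\ln\Delta$ particles.

***Relaxation of the extended component.—*** We now turn to the odd sites of the mosaic chain. Tunneling through the even sites generates the one-particle operator $h/\Delta$, where

$$
h=-\sum_{j\ \rm even}\frac{1}{v_j}\big(|j-1\rangle+|j+1\rangle\big)\big(\langle j-1|+\langle j+1|\big). \tag{5}
$$

Let $p_{xy}(s)=|\langle x|e^{-ish}|y\rangle|^2$. Let $f$ be the phase average of the spectral weight of $|x\rangle$ in the interval $(-2,2)$. It does not depend on the odd site $x$.

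**Theorem 3.** *Consider the mosaic Hubbard chain with irrational $\alpha$, $|\mu|\ne1$ and fixed $U\neq0$. For almost every $\phi$, every odd $x$ and all sufficiently large $\Delta$,*

$$
\Big|\langle n_x(\Delta s)\rangle-\sum_{y\ \rm odd}p_{xy}(s)\langle n_y(0)\rangle\Big|\le\Delta^{-1/3},\qquad 0\le s\le\Delta^{1/8}, \tag{6}
$$

*for every initial Fock state without doublons on odd sites. Moreover, $h$ has no eigenvalue in $(-2,2)$, and $f>0$. If $|\mu|>3$, then $f=1$.*

Thus an atom added on an empty odd site produces the excess density $p_{xy}(s)$, whatever the background filling. Averaged over $\phi$ and over long times $s$, a fraction at least $f$ of this profile lies outside any fixed finite region. An atom added on a nonresonant even site stays there until $T_*$.

Equation (6) is not a weak-coupling or low-density comparison of the kind studied in Ref. [16]. The ratio of $|U|$ to the typical effective tunneling diverges with $\Delta$. The free form arises because doublons become conserved [17], so that singly occupied sites move like spinless fermions [18].

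***Intermediate regime.—*** To compare the two components over a common time window, we use the infinite-temperature state of density $\rho\in(0,2)$. In this state each spin orbital is occupied independently with probability $\rho/2$. For a finite set $B$, let $M_B=\sum_{j\in B}(m_j-\langle m_j\rangle)$ and

$$
c_B(t)=\frac{\langle M_B(t)M_B\rangle}{\langle M_B^2\rangle},\qquad C_B(T)=\int_0^\infty\frac{dt}{T}\,e^{-t/T}\,\overline{c_B(t)} . \tag{7}
$$

The bar denotes the average over $\phi$. Perfect memory corresponds to $C_B=1$.

**Theorem 4.** *Consider the mosaic Hubbard chain with $\alpha\notin\mathcal E$ and $U\ne0$. Fix $\varepsilon>0$ and nonempty finite sets $B_{\rm e}$ of even and $B_{\rm o}$ of odd sites. Assume one of the following:*

*(a) $|\mu|\neq1$, and $\rho>0$ is small enough, depending on $\alpha,\mu,B_{\rm o},\varepsilon$;*

*(b) $\rho$ is arbitrary, and $|\mu|>3$ is large enough, depending on $B_{\rm o},\varepsilon$.*

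*Then there is an $s_0$ such that, for all sufficiently large $\Delta$,*

$$
\begin{aligned}
C_{B_{\rm e}}(T)&\ge1-\varepsilon &&\text{for all } T\le T_*^{1/2},\\
C_{B_{\rm o}}(T)&\le1-f+\varepsilon &&\text{for all } T\ge s_0\Delta .
\end{aligned} \tag{8}
$$

In case (b), which includes half filling, $f=1$. Throughout the window $s_0\Delta\le T\le T_*^{1/2}$, one sublattice then has almost perfect memory and the other almost none. The bound on the odd sites has no upper time limit.

In the GAA chain at large $\Delta$, the first inequality in (8) holds on both sublattices. The correlation $C_{B_{\rm o}}$ therefore distinguishes the two models, although their imbalances both obey (4). This gives a rigorous instance of the concern raised in Ref. [3] that the imbalance alone can miss an intermediate regime.

***Outlook.—*** We have shown that extended states can remain mobile in an interacting system and still fail to relax their localized neighbors for a superpolynomial time. The proofs are asymptotic in $\Delta$ at fixed $g$. They do not reach the window $2<\Delta<2.6$ in which the GAA lattice of Ref. [3] has its mobility edge.

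Nor do they establish a phase at infinite time. The memory is controlled up to $T_*$, and mobility is proved over arbitrarily large distances only as the parameters are increased or, in case (a), the density is lowered. Theorem 2 uses engineered couplings. It remains open whether the Hubbard chains themselves relax at the time $\exp[(\ln\Delta)^{2+o(1)}]$.

---

# Supplemental Material

Constants $C$ do not depend on $\Delta$. All Hamiltonian terms, generators and observables below have even fermion parity, so they commute when their supports are disjoint.

## Frozen occupations

### Perturbation of spectral projectors

If the spectra of two Hermitian matrices $A$ and $B$ are at distance at least $\delta$, then [19]

$$
\|X\|\le\frac{\pi}{2\delta}\|AX-XB\|\quad\text{for all }X. \tag{S1}
$$

Let $\Pi$ be a spectral projector of $A$ whose eigenvalues are at distance at least $\gamma$ from the remaining ones. Let $V$ be Hermitian with $\|V\|\le b\le\gamma/20$. Let $P$ be the spectral projector of $A+V$ for the closed $b$-neighborhood of the eigenvalues belonging to $\Pi$. Applying (S1) to $P\Pi^\perp$ and $P^\perp\Pi$ with $\delta=\gamma-b$ gives

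$$
\|P-\Pi\|=\max\big(\|P\Pi^\perp\|,\|P^\perp\Pi\|\big)\le2b/\gamma. \tag{S2}
$$

### Dressed occupations

Like Refs. [10–12], we build an almost conserved local operator. We use exact spectral projectors on nested intervals, which leaves all degeneracies at fixed $n_j$ untouched.

**Lemma 1.** *Let $N\ge1$, $b=(2Nr+1)g$ and $\gamma\ge20b$. Suppose that any two Fock states on $[j-Nr,j+Nr]$ with different $n_j$ have $K$-energies differing by at least $\gamma$. Then the projector $\Pi$ onto any given value of $n_j$ obeys*

$$
\|\Pi(t)-\Pi\|\le4b/\gamma+4rg|t|\,(10rg/\gamma)^N. \tag{S3}
$$

*Proof.* For $0\le\ell\le N$, let $H_\ell$ consist of the terms of $H$ contained in $\Lambda_\ell=[j-\ell r,j+\ell r]$. The hypothesis passes to $\Lambda_\ell$ by leaving the other sites empty. By (S2), $H_\ell$ has a spectral projector $P_\ell$ with $\|P_\ell-\Pi\|\le2b/\gamma\le1/10$. Its eigenvalues are separated from the others by at least $\gamma-2b\ge0.9\gamma$.

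Let $B_\ell$ be the sum of the at most $2r$ terms $W_i$ whose intervals meet both $\Lambda_\ell$ and its complement. Then

$$
[H,P_\ell]=[H_{\ell+1},P_\ell]=[B_\ell,P_\ell],\qquad[B_{\ell+1},P_\ell]=0 .
$$

Put $e_\ell=\|[H,P_\ell]\|$, so that $e_0\le4rg$.

Write $P=P_{\ell+1}$, $Z=P-P_\ell$ and $X=PP_\ell P^\perp$. Since $[H_{\ell+1},X]=P[B_\ell,P_\ell]P^\perp$, Eq. (S1) gives $\|X\|\le2e_\ell/\gamma$.

The off-diagonal blocks of $Z$ with respect to $P$ have norm $\|X\|$. Its diagonal blocks are $PZ^2P$ and $-P^\perp Z^2P^\perp$. Hence $\|Z\|\le\|X\|+\|Z\|^2$. Because $\|Z\|\le1/5$, it follows that $\|Z\|\le5e_\ell/(2\gamma)$. Therefore

$$
e_{\ell+1}=\|[B_{\ell+1},Z]\|\le4rg\|Z\|\le(10rg/\gamma)\,e_\ell .
$$

Finally, $\|\Pi(t)-\Pi\|\le2\|P_N-\Pi\|+|t|e_N$. ∎

### Small denominators

Let $\mathcal P_d$ be the set of nonzero polynomials of degree at most $d$ with coefficients in $\{0,\pm1,\pm2\}$. Put $z=e^{2\pi i\alpha}$ and $\Omega_d=\min_{F\in\mathcal P_d}|F(z)|$. The next bound uses root separation, in the spirit of Ref. [20].

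**Lemma 2.** *For $\alpha$ outside a set $\mathcal E$ of Hausdorff dimension zero, there is a $C_\alpha\ge1$ with $\Omega_d\ge d^{-C_\alpha d}$ for all $d\ge2$. In particular, such $\alpha$ are irrational.*

*Proof.* Let $\|G\|_1$ be the sum of the absolute values of the coefficients of $G$, and let $\mathsf M$ be the Mahler measure. Liouville's inequality [21] states that

$$
|G(\xi)|\ge\|G\|_1^{-\deg\xi}\,\mathsf M(\xi)^{-d}
$$

whenever $\xi$ is algebraic, $G\in\mathbb Z[x]$ has degree at most $d$, and $G(\xi)\ne0$.

Let $\xi$ be a root of multiplicity exactly $k$ of some $F\in\mathcal P_d$. The $k$th power of its minimal polynomial divides $F$, and $\mathsf M(F)\le\|F\|_1\le d^3$. Thus $\deg\xi\le d/k$ and $\mathsf M(\xi)\le d^{3/k}$. Liouville's inequality becomes

$$
|G(\xi)|\ge(d^3\|G\|_1)^{-d/k}. \tag{S4}
$$

Let $\mathcal Z_{d,k}$ be the set of all such roots with $|\xi|\le1+1/d$. Take $\xi,\xi'\in\mathcal Z_{d,k}$ and $F\in\mathcal P_d$ with $F(\xi)=0$. If $F(\xi')\ne0$, then $|F(\xi')|\ge d^{-6d/k}$ by (S4). Since $|F'|\le d^5$ on the disc of radius $1+1/d$, this forces $|\xi-\xi'|\ge d^{-11d/k}$. A set of smaller diameter therefore contains at most $d$ points of $\mathcal Z_{d,k}$, and so

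$$
|\mathcal Z_{d,k}|\le Cd^{23d/k}.
$$

For an integer $a\ge1$, let $\mathcal E_a$ be the set of $\alpha$ such that, for infinitely many $d$, the point $z$ is within $d^{-ad/k}$ of $\mathcal Z_{d,k}$ for some $k\le d$. The sum of the $(26/a)$th powers of all these radii is at most $C\sum_d d\cdot d^{-3}<\infty$. Hence $\dim\mathcal E_a\le26/a$, and $\mathcal E=\bigcap_a\mathcal E_a$ has dimension zero.

Now let $\alpha\notin\mathcal E_a$, let $d$ be large, and let $F\in\mathcal P_d$ be nonconstant. Let $\xi$ be a root of $F$ nearest to $z$, with multiplicity $k$. Then $|z-\xi|\ge d^{-ad/k}$, also in the case $|\xi|>1+1/d$. Every other root $\xi'$ satisfies $|z-\xi'|\ge|\xi-\xi'|/2$. The integer polynomial $G=F^{(k)}/k!$ has $\|G\|_1\le d^{k+3}$. By (S4),

$$
|F(z)|\ge|z-\xi|^k\,2^{-d}\,|G(\xi)|\ge d^{-(a+8)d}.
$$

Since $\Omega_d$ is nonincreasing, enlarging the constant covers the finitely many remaining $d$. ∎

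### Proof of Theorem 1

Put $d=2Nr$ and $\gamma=\Delta^{1/3}$. For $j\in\mathcal M$, each energy difference in Lemma 1 has the form

$$
\Delta\,\mathrm{Re}\big[e^{i\theta_j}z^{-Nr}F(z)\big]+\Delta\mu F(1)+kU,
$$

where $k$ is an integer with $|k|\le d+1$. The coefficients of $F$ are the changes of occupation on the modulated sites. The central one is nonzero, so $F\in\mathcal P_d$.

Let $\mathcal R$ be the set of phases $\theta_j$ at which one of these expressions has modulus below $\gamma$. For $a>0$ and any real $a'$, the inequality $|a\cos\theta+a'|<\gamma$ holds on a fraction at most $\sqrt{\gamma/a}$ of the circle. Thus $\mathcal R$ is a finite union of arcs covering a fraction at most

$$
5^{d+1}(2d+3)\sqrt{\gamma/(\Delta\Omega_d)}.
$$

For $\alpha\notin\mathcal E$, choose $N=\lfloor\ln\Delta/(20rC_\alpha\ln\ln\Delta)\rfloor$. Lemma 2 gives $\Omega_d\ge\Delta^{-1/10}$. The fraction is then at most $\Delta^{-17/60+o(1)}\le\Delta^{-1/4}$.

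For $\theta_j\notin\mathcal R$ and $|t|\le\Delta^{N/4-1}$, the right side of (S3) is $O(\Delta^{-1/3}\ln\Delta)$. Writing $m_j=\Pi_1$ and $n_j=\Pi_1+2\Pi_2$, with $\Pi_k$ the projector onto $n_j=k$, proves (3).

If $z$ is transcendental, take any fixed positive integer $N\ge4(p+1)$. Then $\Omega_d$ is a positive constant, and the same estimates apply. ∎

### Proof of Theorem 2

*Choice of a resonance.* Group the modulated sites into consecutive pairs, and the pairs into blocks of $L=\lceil3\log_2\Delta\rceil$. Different blocks will not be coupled. Place one fermion in each pair and leave all other sites empty.

The $2^L$ arrangements in a block have energies in an interval of length $2L\Delta$. For large $\Delta$, some unit interval contains at least $2^L/(2L\Delta+1)>2^{L/2}$ of them. A Hamming ball of radius $L/10$ contains at most $2^{0.47L}$ arrangements. Hence there are arrangements $a,a'$ that differ in more than $L/10$ pairs and whose energies differ by at most one. Let $a_i,a_i'$ be their occupied sites in pair $i$.

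*The clock.* For $0\le k\le L$, let $|k\rangle$ have down spins at $a'_1,\dots,a'_k$ and up spins at $a_{k+1},\dots,a_L$. Let $Q_{i\sigma}$ project onto the states in which pair $i$ holds exactly one fermion, with spin $\sigma$. Set $Q_{0\downarrow}=Q_{L+1,\uparrow}=1$. The perturbation in the block is

$$
\frac1{200}\sum_{i=1}^LQ_{i-1,\downarrow}\big(c^\dagger_{a_i'\downarrow}c_{a_i\uparrow}+\mathrm{h.c.}\big)Q_{i+1,\uparrow}+\sum_{k=1}^L\epsilon_kQ_{k\downarrow}Q_{k+1,\uparrow}.
$$

For $|\epsilon_k|\le2$, this has the required form with $r=10$ and $g=3$.

The span of the states $|k\rangle$ is invariant. On it, $H$ is a tridiagonal matrix with off-diagonal entries $1/200$ and diagonal entries $E_k$. Subtract a constant so that $E_0=0$. Choose the $\epsilon_k$ so that $|E_k|\ge1$ for $0<k<L$, and leave $E_L\in[-1/4,1/4]$ as a parameter.

*Tuning.* The off-diagonal part has norm at most $0.01$. There are thus exactly two eigenvalues $\lambda<\lambda'$ in $[-0.26,0.26]$, with normalized eigenvectors $\psi,\psi'$. By (S2), their joint projector is within $0.03$ of the projector onto the span of $|0\rangle$ and $|L\rangle$.

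Equation (S2) also gives $|\psi_0|^2\ge0.92$ at $E_L=1/4$ and $|\psi_0|^2\le0.08$ at $E_L=-1/4$. The spectrum is simple, so $|\psi_0|^2$ depends continuously on $E_L$. Choose $E_L$ such that $|\psi_0|^2=1/2$. Then $|\psi'_0|^2=1/2-\eta$ with $0\le\eta\le0.03^2$.

Start from $|0\rangle$ and evolve to $t_0=\pi/(\lambda'-\lambda)$. The return amplitude has modulus at most $2\eta$. The component outside the span of $|0\rangle$ and $|L\rangle$ has norm at most $0.06$. Hence $|L\rangle$ has probability above $0.99$, and both sites of each differing pair have changed occupation as claimed.

*The time.* Taking the residue at $\lambda$ of the $(0,L)$ entry of the resolvent gives

$$
|\psi_0\psi_L|\prod_{\lambda''\ne\lambda}|\lambda-\lambda''|=200^{-L},
$$

where the product runs over the other eigenvalues. Every factor in the product is at most $3L\Delta$. Therefore $t_0\le(600L\Delta)^L\le\exp(5\ln^2\Delta)$ for large $\Delta$, because $3/\ln2<5$. ∎

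## The mobile component

### Effective dynamics on the odd sites

Fix an odd site $x$, and let $O_x$ be $n_x$ or $m_x$. For even $R$, put $\Lambda=[x-R,x+R]$. Sums over $j$ run over the even sites of $\Lambda$. Constants may now depend on $\alpha,\phi,\mu,U,x$, but not on $R$ or $s$.

For $|\mu|\ne1$, the function $|\mu+\cos\theta|^{-3/4}$ is integrable. Birkhoff's theorem gives $\sum_j|v_j|^{-3/4}\le CR$ for all $R$ and almost every $\phi$. Consequently,

$$
\sum_j|v_j|^{-1}\le CR^{4/3},\qquad\sum_j|v_j|^{-2}\le CR^{8/3}. \tag{S5}
$$

By the inequality of arithmetic and geometric means, the product of $|v_j|^{-1}$ over the first $k$ even sites on either side of $x$ is at most $C^k$.

Let $a_{j\sigma}=c_{j-1,\sigma}+c_{j+1,\sigma}$ and

$$
w=-\sum_{j,\sigma}v_j^{-1}a^\dagger_{j\sigma}a_{j\sigma}.
$$

Let $D$ count the doublons on the odd sites of $\Lambda$. Decompose $w=w_{-1}+w_0+w_1$ with $[D,w_k]=kw_k$. Then $w_0$ is a sum of bond terms between neighboring odd sites, with norms at most $4/|v_j|$. Define $A_R(s)=e^{isw_0}O_xe^{-isw_0}$.

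The couplings can be unbounded, so we need a locality bound that involves only their products, as in Ref. [22]. Keep the bonds to the left of $x$ fixed. Let $A^{(k)}$ be $O_x$ evolved with only the first $k$ bonds $b_1,\dots,b_k$ on the right, and set $A^{(-1)}=0$. The bond $b_{k+1}$ commutes with $A^{(k-1)}$, and all later bonds commute with $A^{(k)}$. For every $l>k$, Duhamel's formula therefore gives

$$
\|A^{(l)}(s)-A^{(k)}(s)\|\le2\|b_{k+1}\|\int_0^s\|A^{(k)}(u)-A^{(k-1)}(u)\|\,du .
$$

Iterating, and treating the left side in the same way, we obtain

$$
\|A_R(s)-A_{2k}(s)\|\le\frac{(Cs)^{k+1}}{(k+1)!},\qquad R\ge2k. \tag{S6}
$$

In particular, $A_R(s)$ has a norm limit $A_\infty(s)$, which does not depend on $\Delta$.

### Elimination of the even sites

**Lemma 3.** *Under the assumptions of Theorem 3, $\|O_x(\Delta s)-A_\infty(s)\|\le\Delta^{-1/3}$ for large $\Delta$ and $0\le s\le\Delta^{1/8}$.*

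*Proof.* Take $R=2\lceil\Delta^{1/7}\rceil$. Write the Hamiltonian inside $\Lambda$ as $H_\Lambda=K_\Lambda+V$, where $\|V\|\le CR$. We apply two Schrieffer-Wolff rotations, following the scheme of Ref. [17].

Split each tunneling term according to the occupation of its two sites by the opposite spin. Each piece is an eigenoperator of $[K_\Lambda,\cdot\,]$ with eigenvalue $\pm(\Delta v_j+kU)$, where $k\in\{0,\pm1\}$. By (S5), $\Delta|v_j|\ge2|U|$ for large $\Delta$. Dividing each piece by its eigenvalue and summing defines an anti-Hermitian $S$ with $[K_\Lambda,S]=V$.

Let $S_0$ be the same sum with $U=0$ in the denominators. By (S5),

$$
\|S\|\le CR^{4/3}/\Delta,\qquad\|S-S_0\|\le CR^{8/3}/\Delta^2 .
$$

Taylor's formula then yields

$$
e^SH_\Lambda e^{-S}=K_\Lambda+\tfrac12[S_0,V]+O(R^{11/3}/\Delta^2).
$$

Explicitly,

$$
V=-\sum_{j,\sigma}\big(c^\dagger_{j\sigma}a_{j\sigma}+\mathrm{h.c.}\big),\qquad S_0=-\sum_{j,\sigma}\frac{c^\dagger_{j\sigma}a_{j\sigma}-\mathrm{h.c.}}{\Delta v_j}.
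$$

Computing the commutator of these bilinears shows that $\frac12[S_0,V]$ equals $w/\Delta$ plus an operator on the even sites.

Next put $S_1=(w_1-w_{-1})/(\Delta U)$. It obeys $[K_\Lambda,S_1]=(w_1+w_{-1})/\Delta$ and $\|S_1\|\le CR^{4/3}/\Delta$. With $Y=e^{S_1}e^S$, we find

$$
YH_\Lambda Y^\dagger=G+O(R^{11/3}/\Delta^2),\qquad G=G_{\rm e}+UD+w_0/\Delta, \tag{S7}
$$

where $G_{\rm e}$ acts on even sites only. Both $G_{\rm e}$ and $D$ commute with $w_0$ and $O_x$. Hence $e^{itG}O_xe^{-itG}=A_R(t/\Delta)$.

It remains to control the sum $V_\partial$ of the two bonds leaving $\Lambda$. We have

$$
YV_\partial Y^\dagger=V_\partial+[S+S_1,V_\partial]+O(R^{8/3}/\Delta^2).
$$

The first two terms have bounded norm and act at distance at least $R-2$ from $x$, so they commute with $A_{R-4}(s)$. By (S6), their commutator with $A_R(s)$ is smaller than any power of $1/\Delta$ for $s\le\Delta^{1/8}$.

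Thus $\tilde A(t)=Y^\dagger A_R(t/\Delta)Y$ satisfies

$$
\|\partial_t\tilde A-i[H,\tilde A]\|\le CR^{11/3}/\Delta^2 .
$$

We integrate up to $t\le\Delta^{9/8}$ and use $\|Y-1\|\le CR^{4/3}/\Delta$ and (S6). The total error is at most $C\Delta^{1/8+11/21-1}=C\Delta^{-59/168}$, which is below $\Delta^{-1/3}$ for large $\Delta$. ∎

### Mapping to free fermions

We use the mapping of Ref. [18]. The tunneling part of $w_0$ only exchanges a singly occupied site with an adjacent empty or doubly occupied one. It preserves the left-to-right sequence of spins on singly occupied sites. It also preserves the sequence of holes and doublons on the other sites.

Write the Fock states as ordered products of the site operators $1$, $c^\dagger_{y\sigma}$ and $(-1)^{(y-1)/2}c^\dagger_{y\uparrow}c^\dagger_{y\downarrow}$. In this basis, every exchange across the even site $j$ has amplitude $-1/v_j$. At fixed sequences, the singly occupied sites therefore tunnel as spinless fermions.

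The diagonal part of $w_0$ is $\sum_y(h_R)_{yy}n_y$, where $h_R$ is the sum (5) restricted to $\Lambda$. Without doublons $n_y=m_y$, so the spinless fermions are free, with one-particle Hamiltonian $h_R$. For such a Fock state,

$$
\langle A_R(s)\rangle=\sum_y|\langle x|e^{-ish_R}|y\rangle|^2\,\langle n_y\rangle. \tag{S8}
$$

### Proof of Theorem 3

*Dynamics.* The off-diagonal entries of $h$ are $-1/v_j$, and $\sum|v_j|$ diverges on both half-lines. By Carleman's criterion, $h$ is essentially self-adjoint on finitely supported vectors. Hence $e^{-ish_R}\to e^{-ish}$ strongly [23]. Letting $R\to\infty$ in (S8) and using Lemma 3 proves (6).

*Absence of eigenvalues.* Suppose $h\psi=E\psi$ with $0\ne\psi\in\ell^2$. For even $j$, put $u_j=(\psi_{j-1}+\psi_{j+1})/v_j$. Then $u_{y-1}+u_{y+1}=-E\psi_y$ for odd $y$, and so

$$
u_{j+2}+u_{j-2}+E\cos(\theta_j)\,u_j=-(2+\mu E)\,u_j . \tag{S9}
$$

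We have $u\ne0$, since otherwise $|\psi|$ would be constant.

The sequences $v_ju_j$ and $u_j+u_{j+2}$ are square summable. The function $\mu+\cos\theta$ has at most two zeros on the circle. By compactness, among any three consecutive even sites one has $|v_j|$ above a fixed positive constant. It follows that $u\in\ell^2$.

Delyon's theorem [24] states that the almost Mathieu operator with unit tunneling and potential amplitude $|E|<2$ has no square-summable eigenvector, at any phase. Equation (S9) thus requires $|E|\ge2$.

*Positivity of $f$.* Take the trial vector $\psi_{x+2k}=(-1)^k\max(0,1-|k|/R)$. It obeys $|\psi_{j-1}+\psi_{j+1}|\le1/R$, so (S5) gives $\|h\psi\|\le CR^{1/3}$. Since $\|\psi\|\ge R^{1/2}/C$, zero belongs to the spectrum of $h$ for almost every $\phi$.

The spectral projector of $(-2,2)$ is therefore nonzero for almost every $\phi$. A translation by two sites only shifts $\phi$, so all its diagonal entries have the same phase average $f$. Hence $f>0$.

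For $|\mu|>3$ we have $\|h\|\le4/(|\mu|-1)<2$, which gives $f=1$. ∎

### Proof of Theorem 4

*Two general facts.* The state is stationary because $H$ conserves particle number. It is also diagonal in the Fock basis, as is $M_B$, so $c_B$ is real. Thus $c_B(t)=\int\cos(Et)\,d\nu(E)$ for a probability measure $\nu$. The time average in (7) equals $\int(1+E^2T^2)^{-1}d\nu(E)$, so $C_B(T)$ is nonincreasing in $T$.

Next, put $q=\langle m_y\rangle$. For any operator $X$,

$$
|\langle X(m_y-q)\rangle|\le2q(1-q)\|X\|,\qquad\langle M_B^2\rangle=|B|\,q(1-q).
$$

Changing each $m_x(t)$ by $\delta$ in norm therefore changes $c_B(t)$ by at most $2|B|\delta$, uniformly in $\rho$.

*Even sites.* The phases for which some site of $B_{\rm e}$ is resonant form a fraction at most $|B_{\rm e}|\Delta^{-1/4}$ of the circle. Theorem 1 gives $\overline{c_{B_{\rm e}}(t)}\ge1-4|B_{\rm e}|\Delta^{-1/4}$ for $t\le T_*$. For $T\le T_*^{1/2}$, later times have weight at most $\exp(-T_*^{1/2})$ in (7). This proves the first inequality in (8).

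*Odd sites.* Let $c^\infty(s)$ be the correlation of $B_{\rm o}$ computed with the operators $A_\infty(s)$. By Lemma 3, $c_{B_{\rm o}}(\Delta s)\to c^\infty(s)$ as $\Delta\to\infty$, for every $s$ and almost every $\phi$. It suffices to find $s_0$ with

$$
\int_0^\infty e^{-u}\,\overline{c^\infty(s_0u)}\,du\le1-f+2\varepsilon/3. \tag{S10}
$$

Dominated convergence then gives the second inequality in (8) at $T=s_0\Delta$, and monotonicity extends it to all larger $T$.

For the two cases, note that $\langle A_R(s)(m_y-q)\rangle/[q(1-q)]$ is a difference of two conditional means of $A_R(s)$, given $m_y=1$ and given $m_y=0$.

*Case (a).* At fixed $R$ and as $\rho\to0$, the two conditioned states become a single particle at $y$ and the vacuum. Equations (S8) and (S6) give

$$
c^\infty(s)\longrightarrow\frac1{|B_{\rm o}|}\sum_{x,y\in B_{\rm o}}p_{xy}(s).
$$

By the RAGE theorem [23], the time-averaged weight of a continuous-spectrum state in a finite set tends to zero. By Theorem 3, the phase-averaged point-spectrum weight of $|x\rangle$ is at most $1-f$. The average of the limit above, taken as in (S10), is therefore at most $1-f+\varepsilon/3$ for large $s_0$. Fixing such an $s_0$ and then taking $\rho$ small proves (S10).

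*Case (b).* Put $s=|\mu|s'$ and let $|\mu|\to\infty$ with fixed sign. The bond terms of $|\mu|w_0$ converge in norm to those of a homogeneous chain, uniformly in position and phase. The bound (S6) holds in the variable $s'$ with a uniform constant. Hence $A_\infty(|\mu|s')$ converges in norm to the evolved operator of the homogeneous chain.

In that chain the diagonal part of $w_0$ is a multiple of the particle number, apart from terms on the two end sites. By the argument for (S6), these terms do not affect the limit $R\to\infty$. The singly occupied sites thus move as free fermions in every Fock state, including those with doublons.

It follows, uniformly in $\rho$, that

$$
c^\infty(|\mu|s')\longrightarrow\frac1{|B_{\rm o}|}\sum_{x,y\in B_{\rm o}}\mathcal J_{(x-y)/2}(2s')^2 ,
$$

where $\mathcal J_k$ is the Bessel function. The right side tends to zero as $s'\to\infty$. Choose $s_0'$ so that its time average is at most $\varepsilon/3$. Then take $|\mu|$ large and set $s_0=|\mu|s_0'$. Since $f=1$, this proves (S10). ∎
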